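\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\amG}{\mathscr G}
\newcommand{\cF}{\mathcal F}
\newcommand{\twA}{{}^2\!A}
\newcommand{\twD}{{}^2\!D}

\begin{document}
\title[Curtis-Tits and Phan amalgams: a short proof]{A short proof of the classification of Curtis-Tits and Phan amalgams with $3$-spherical diagram}
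\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blok, Hoffman and Shpectorov classified the non-collapsing Curtis-Tits and Phan amalgams with $3$-spherical diagram over finite fields. We give a short proof of their theorem. It treats the two families together, uses no computer calculation, and does not require the automorphism groups of the rank two groups. We also construct a non-trivial completion of every amalgam in the classification, including those with a subdiagram of type $C_2(2)$.
\end{abstract}
\maketitle

\section{Introduction}

Many groups can be recognized from a few small subgroups and the way in which these overlap. In a group of Lie type one may take the subgroups of rank one and two attached to the vertices and pairs of vertices of the Dynkin diagram. The theorems of Curtis and Tits~\cite{Cur65,Ti74} and of Phan~\cite{Pha77} recover the group from an amalgam of this kind, and they are used for this purpose in the classification of finite simple groups. To apply them, one has to know that the amalgam found in an unknown group is the expected one. This leads to the problem of listing all amalgams with a given diagram that occur in a non-trivial group.

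Bennett and Shpectorov~\cite{BS04} solved this problem for Phan amalgams of type $A_n$ by comparing tori. Other diagrams were handled by Gramlich~\cite{Gra04}, Dunlap~\cite{Dun05}, and Gramlich, Horn and Nickel~\cite{GHN06}. Blok and Hoffman~\cite{BH14} treated simply-laced Curtis-Tits amalgams over fields with at least four elements. The result for all $3$-spherical diagrams and all finite fields is due to Blok, Hoffman and Shpectorov~\cite{BHS}.

The proof in~\cite{BHS} determines, in each of $\SL_3$, $\Sp_4$ and $\SU_4$, the subgroup generated by one vertex group and a Sylow subgroup of the other. Small fields require separate arguments and calculations in GAP. It then computes normalizers in the automorphism groups of the rank two groups, and adjusts the inclusion maps by induction along a spanning tree. A second, parallel development deals with Phan amalgams. The purpose of this paper is to show that most of this work can be avoided.

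\medskip
We now state the results. The terminology is recalled in Section~\ref{sec:amalgams}, and the bijections are made explicit in Theorem~\ref{thm:classification}. Isomorphisms are always type preserving.

\begin{mainthm}\label{main:Phan}
Let $\Gamma$ be a connected $3$-spherical diagram over $\FF_q$ of homotopy rank $r$. The isomorphism classes of non-collapsing Phan amalgams with diagram $\Gamma$ are in bijection with $\Aut(\FF_{q^2})^r$.
\end{mainthm}

\begin{mainthm}\label{main:CT}
Let $\Gamma$ be a connected $3$-spherical diagram over $\FF_q$ of homotopy rank $r$. There are powers of two $m_1,\dots,m_r$ such that the isomorphism classes of non-collapsing Curtis-Tits amalgams with diagram $\Gamma$ are in bijection with
$\prod_{s=1}^r\bigl(\Aut(\FF_{q^{m_s}})\times\ZZ/2\ZZ\bigr)$.
\end{mainthm}

\begin{maincor}\label{main:tree}
If the $3$-spherical diagram $\Gamma$ is a tree, in particular if it is spherical, then up to isomorphism there is exactly one non-collapsing Curtis-Tits (resp.\ Phan) amalgam with diagram $\Gamma$.
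\end{maincor}

The proof runs as follows. Each edge singles out a \emph{frame} in each of its vertex groups. This is a pair of opposite root groups in the Curtis-Tits case and a torus in the Phan case. In Subsection~\ref{sub:frames} we recognize the root groups by comparing two matrix entries, and the tori by a fixed space. The only statement about generation that we need concerns $\SL_3$, and one commutator proves it for every field. In Subsection~\ref{sub:coefficients} we decide which pairs of automorphisms of two vertex groups extend to the edge group. The obstruction can be read off from the action of one vertex torus on the other vertex group, so the automorphism group of the edge group is never needed. In Subsection~\ref{sub:systems} we show that, in a non-collapsing amalgam, all edges at a vertex single out the same frame. What remains is a calculation in a finite abelian group, carried out in Subsections~\ref{sub:standard} and~\ref{sub:classification}.

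The overall plan is that of~\cite{BHS}, and so is the idea of letting a root group at a third vertex centralize too much (Proposition~4.5 there). Our argument for tori is a variant of the one in~\cite{BS04}; according to~\cite[\S4.1.3]{Gra09}, its central idea already appears in work of Humphreys. Coefficient systems of amalgams come from~\cite{BH13}. We do not use any result of these papers. The classification relies only on the automorphisms of $\SL_2(q)$ and the normal subgroups of the rank two groups.

\medskip
That the listed amalgams really are non-collapsing is not proved in~\cite{BHS}. Blok and Hoffman~\cite{BH15,BH16} obtained this from M\"uhlherr's work on twin buildings~\cite{Mu99}, assuming in the Curtis-Tits case that there is no subdiagram of type $C_2(2)$. So that our theorems hold exactly as stated, we give in Section~\ref{sec:completions} a direct construction inside a split Kac-Moody group, which needs no such assumption. The idea of passing to a cover of the diagram is taken from~\cite{BH15,BH16}; compare also~\cite{Ti92,Mu99}.

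\section{Curtis-Tits and Phan amalgams and their diagrams}\label{sec:amalgams}

Throughout, $q$ is a power of the prime $p$. A statement that mentions neither the Curtis-Tits case nor the Phan case applies to both.

\subsection{Diagrams}

\begin{definition}
A \emph{diagram over $\FF_q$} is a finite connected graph $\Gamma=(I,E)$ with $|I|\ge2$ and without loops or multiple edges. Each edge has a direction, written $e=(i,j)$, and a type. Each vertex $i$ carries a finite field $F_i$.
\begin{itemize}
\item In the Curtis-Tits case the types are $A_2$, $C_2$ and $\twA_3$. For $e=(i,j)$ we have $F_i=F_j$ in the first two types, and $F_i$ is a quadratic extension of $F_j$ in the third. The smallest of the fields is $\FF_q$.
\item In the Phan case the types are $A_2$ and $C_2$, and $F_i=\FF_{q^2}$ for all $i$.
\end{itemize}
The diagram is \emph{$3$-spherical} if it has no triangles and no vertex lies on two edges of type other than $A_2$. Its \emph{homotopy rank} is $|E|-|I|+1$.
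\end{definition}

As in~\cite{BHS}, the types $B_2$ and $\twD_3$ are $C_2$ and $\twA_3$ read backwards. By connectedness the $F_i$ are extensions of $\FF_q$ of $2$-power degree, so they are totally ordered by inclusion. Let $K$ be the largest. For $e=(i,j)$ put $F_e=F_j$, and let $t\mapsto\bar t$ generate $\Gal(F_i/F_j)$. This map is the identity unless $e$ has type $\twA_3$.

\subsection{Standard pairs}\label{sub:pairs}

Write $\tau\colon g\mapsto g^\tau$ for the transpose-inverse map. In the Curtis-Tits case let $L_i=\SL_2(F_i)$. For each edge $e=(i,j)$ we define a group $L_e\le\SL_n(F_i)$, acting on column vectors with basis $v_1,\dots,v_n$, and embeddings $\iota_{ij}\colon L_i\to L_e$ and $\iota_{ji}\colon L_j\to L_e$.
\begin{itemize}
\item In type $A_2$, let $n=3$, $L_e=\SL_3(F_i)$ and $\iota_{ij}(x)=\diag(x,1)$.
\item In types $C_2$ and $\twA_3$, let $n=4$,
\[
L_e=\{g\in\SL_4(F_i)\colon gJ\bar g^{\mathsf T}=J\},\qquad
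J=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},
\]
and $\iota_{ij}(x)=\diag(x,\bar x^\tau)$.
\end{itemize}
In all types $\iota_{ji}(y)$ acts as $y$ on $\langle v_2,v_n\rangle$ and fixes the other basis vectors. In the Phan case we use the same formulas, but replace $L_i$, $L_j$ and $L_e$ by their subgroups of unitary matrices. These are the matrices on which $\tau$ agrees with the entrywise $q$-th power map.

The triple $(L_e,\iota_{ij}(L_i),\iota_{ji}(L_j))$ is the \emph{standard pair} of $e$. In the Curtis-Tits case $L_e$ is $\SL_3$, $\Sp_4$ or $\SU_4$ over $F_e$. In the Phan case $L_i=\SU_2(q)$, and $L_e$ is $\SU_3(q)$ or $\Sp_4(q^2)\cap\SU_4(q)\cong\Sp_4(q)$.

These are the standard pairs of~\cite{BHS}. In type $\twA_3$ we have used a skew-hermitian form, and conjugation by $\diag(\eta,\eta,1,1)$ with $\bar\eta=-\eta\neq0$ gives the matrices used there. In type $A_2$, reversing the basis interchanges the two subgroups, so the direction of such an edge is immaterial.

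\subsection{Amalgams of Curtis-Tits and Phan type}

\begin{definition}
An \emph{amalgam with diagram $\Gamma$} consists of groups $G_i\cong L_i$ and $G_{ij}=G_{ji}$, and monomorphisms $g_{ij}\colon G_i\to G_{ij}$, for distinct $i,j\in I$. If $(i,j)$ is an edge, then $(G_{ij},g_{ij}(G_i),g_{ji}(G_j))$ is isomorphic to its standard pair. If $i$ and $j$ are not adjacent, then $G_{ij}=G_i\times G_j$ with the natural inclusions.

An \emph{isomorphism} of amalgams is a family of group isomorphisms $\phi_i$, $\phi_{ij}=\phi_{ji}$ with $\phi_{ij}g_{ij}=g'_{ij}\phi_i$. A \emph{completion} is a family of homomorphisms $\gamma_i$, $\gamma_{ij}=\gamma_{ji}$ to one group, generated by their images, with $\gamma_{ij}g_{ij}=\gamma_i$. The amalgam is \emph{non-collapsing} if it has a non-trivial completion.
\end{definition}

Up to isomorphism, every amalgam has $G_i=L_i$, has $G_{ij}=L_e$ for each edge $e=(i,j)$, and has
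\[
g_{ij}=\iota_{ij}\delta_{ij}\quad\text{with }\delta_{ij}\in\Aut(L_i)
\]
for each ordered pair of adjacent vertices. We denote this amalgam by $\amG(\delta)$.

For $e=(i,j)$, say that $(a,b)\in\Aut(L_i)\times\Aut(L_j)$ \emph{extends} if some $\phi\in\Aut(L_e)$ satisfies $\phi\iota_{ij}=\iota_{ij}a$ and $\phi\iota_{ji}=\iota_{ji}b$. Such pairs form a group. By definition, automorphisms $\phi_i$ of the $L_i$ belong to an isomorphism $\amG(\delta)\to\amG(\delta')$ if and only if
\begin{equation}\label{eq:iso}
(\delta'_{ij}\phi_i\delta_{ij}^{-1},\ \delta'_{ji}\phi_j\delta_{ji}^{-1})\quad\text{extends, for every edge }(i,j).
\end{equation}

\section{Background on groups of Lie type}

\subsection{Automorphisms of the vertex groups}

Let $M_i=F_i^*$ in the Curtis-Tits case, and $M_i=\{t\in\FF_{q^2}\colon t^{q+1}=1\}$ in the Phan case. For $t\in M_i$ put $h_t=\diag(t,t^{-1})\in L_i$, and let $d_t\in\Aut(L_i)$ be the map $x\mapsto\diag(t,1)\,x\,\diag(t,1)^{-1}$. Put
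\[
D_i=\{h_t\colon t\in M_i\},\qquad T_i=\{d_t\colon t\in M_i\}.
\]
For $t\ne1$ the group of fixed points of $d_t$ is exactly $D_i$. In particular $t\mapsto d_t$ is injective.

In the Curtis-Tits case let $X_i^+$ and $X_i^-$ be the upper and lower unitriangular subgroups of $L_i$. We define the \emph{standard frame} $\cF_i$ and an abelian group $C_i$ by
\[
\begin{array}{lll}
\cF_i=\{X_i^+,X_i^-\}, & C_i=\Aut(F_i)\times\langle\tau\rangle & \text{(Curtis-Tits case)},\\[2pt]
\cF_i=\{D_i\}, & C_i=\Aut(\FF_{q^2}) & \text{(Phan case)}.
\end{array}
\]
The group $C_i$ acts on $L_i$, with field automorphisms acting entrywise. Let $A_i$ be the stabilizer of the set $\cF_i$ in $\Aut(L_i)$.

\begin{lemma}\label{lem:vertex}
\leavevmode
\begin{enumerate}
\item An element of $C_i$ that normalizes each member of $\cF_i$ and centralizes $D_i$ is trivial.
\item $A_i=T_i\rtimes C_i$.
\end{enumerate}
\end{lemma}

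\begin{proof}
(1) In the Curtis-Tits case $\tau$ interchanges $X_i^+$ and $X_i^-$. So in both cases the element is a field automorphism fixing $M_i$ pointwise. But $M_i$ generates $F_i$; in the Phan case this holds because a proper subfield of $\FF_{q^2}$ has at most $q$ elements.

(2) Clearly $C_i$ normalizes $T_i$, and both preserve $\cF_i$. By (1), $C_i$ acts faithfully and meets $T_i$ trivially. Every automorphism of $L_i$ is a field automorphism followed by conjugation by a matrix $g$ in $\GL_2(F_i)$, resp.\ $\GU_2(q)$ (see~\cite[Chapter~3]{Wil09}). If the automorphism preserves $\cF_i$, then $g$ permutes the two coordinate lines. Indeed, these are the fixed lines of $X_i^\pm$, resp.\ the eigenlines of $D_i$, which has order $q+1\ge3$. So $g$ is monomial. Diagonal matrices induce elements of $T_i$, and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ induces $\tau$, which lies in $C_i$ in both cases.
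\end{proof}

Write $\pi\colon A_i\to C_i$ for the projection. Let $C$ be the group $C_i$ of a vertex with $F_i=K$, and for an edge $e=(i,j)$ put $C_e=C_j$. Restriction to subfields gives surjections $C\to C_i\to C_e$, and we write $\alpha|_e$ for the image in $C_e$ of an element $\alpha$ of $C$ or $C_i$.

\subsection{Normal subgroups of the edge groups}

\begin{lemma}\label{lem:normal}
Exclude the Phan case with $q=2$. Let $e=(i,j)$ be an edge and $N$ a normal subgroup of $L_e$. If $N$ contains $\iota_{ij}(L_i)$ or $\iota_{ji}(L_j)$, then $N=L_e$. If $N$ meets one of them trivially, then $N$ consists of scalar matrices.
\end{lemma}

\begin{proof}
The center of $L_e$ consists of scalars, and $L_e$ is quasisimple unless it is $\Sp_4(2)\cong S_6$ (see~\cite[Chapter~3]{Wil09}). For a quasisimple group the claims are clear, as the vertex groups are non-abelian. In $S_6$ the vertex groups are copies of $S_3$, whose involutions are transpositions in one and triple transpositions in the other. So the alternating group contains neither and meets both non-trivially.
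\end{proof}

\section{Classification of the amalgams}\label{sec:classification}

\subsection{Frames in standard pairs}\label{sub:frames}

In this subsection and the next we fix an edge $e=(i,j)$, and we identify $L_i$ and $L_j$ with their images in $L_e$. We write $\epsilon_{kl}$ for the matrix units.

\begin{lemma}\label{lem:frames}
\leavevmode
\begin{enumerate}
\item The element $h_t\in L_j$ normalizes $L_i$ and induces $d_t^{-1}$ on it. The element $h_t\in L_i$ normalizes $L_j$ and induces $d_t^{-1}$ on it if $n=3$, and $d_{t\bar t}^{-1}$ if $n=4$.
\item In the Curtis-Tits case, non-trivial $p$-elements $x\in L_i$ and $y\in L_j$ commute if and only if $(x,y)$ lies in $X_i^+\times X_j^-$ or in $X_i^-\times X_j^+$.
\item In the Phan case, $D_i=N_{L_i}(L_j)$ and $D_j=C_{L_j}(D_i)$.
\end{enumerate}
In particular, an automorphism of $L_e$ that normalizes $L_i$ and $L_j$ preserves $\cF_i$ and $\cF_j$.
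\end{lemma}

\begin{proof}
(1) The first element acts on $\langle v_1,v_2\rangle$ as $\diag(1,t)$. The second acts on $\langle v_2,v_n\rangle$ as $\diag(t^{-1},1)$ if $n=3$, and as $\diag(t^{-1},\bar t)$ if $n=4$.

(2) View $x$ and $y$ as $n\times n$ matrices. Then
\[
(xy-yx)_{1n}=x_{12}\,y_{2n},\qquad (yx-xy)_{n1}=x_{21}\,y_{n2}.
\]
Suppose that $x$ and $y$ commute. Each is unipotent and non-trivial, so each has a non-zero off-diagonal entry in its $2\times2$ block. Hence either $x_{21}=y_{2n}=0$ or $x_{12}=y_{n2}=0$, as claimed.

Conversely, let $x\in X_i^+$ and $y\in X_j^-$. Then $x-1$ is a combination of $\epsilon_{12}$ and (if $n=4$) $\epsilon_{43}$, and $y-1$ is a multiple of $\epsilon_{n2}$. So both products of $x-1$ and $y-1$ vanish. The other case follows by transposing.

(3) The fixed space of $L_j$ meets $\langle v_1,v_2\rangle$ in $\langle v_1\rangle$. So an element of $N_{L_i}(L_j)$ stabilizes $\langle v_1\rangle$ and, being unitary, is diagonal. With (1) this gives the first equality. Since $q+1\ge3$, part (1) also shows that $D_i$ induces a non-trivial subgroup of $T_j$ on $L_j$. Its group of fixed points is $D_j$.
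\end{proof}

\begin{lemma}\label{lem:generation}
Let $e$ have Curtis-Tits type $A_2$, and let $X\notin\cF_j$ be a Sylow $p$-subgroup of $L_j$. Then $\langle L_i,X\rangle=L_e$.
\end{lemma}

\begin{proof}
We have $X=\{1+tN\colon t\in F_j\}$, where $N=(0,a,b)^{\mathsf T}(0,b,-a)$. Here $ab\ne0$ because $X\ne X_j^\pm$. Since $N^2=N\epsilon_{12}=0$,
\[
(1+\epsilon_{12})(1+tN)(1-\epsilon_{12})(1-tN)=1+t\epsilon_{12}N=1+tab\,\epsilon_{12}-ta^2\epsilon_{13}.
\]
Thus $\langle L_i,X\rangle$ contains $1+s\epsilon_{13}$ for all $s$. The hypotheses are invariant under transposition, so it also contains all $1+s\epsilon_{31}$. These matrices and $L_i$ generate $\SL_3(F_j)$.
\end{proof}

\subsection{The coefficient system}\label{sub:coefficients}

\begin{proposition}\label{prop:extension}
A pair $(a,b)\in\Aut(L_i)\times\Aut(L_j)$ extends if and only if $a\in A_i$, $b\in A_j$ and $\pi(a)|_e=\pi(b)$.
\end{proposition}

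\begin{proof}
Let $\alpha\in C_i$. It acts on $L_e$ by the same formula as on $L_i$, because $J$ is fixed by $\tau$ and by all field automorphisms. This action commutes with $\iota_{ij}$ and $\iota_{ji}$, so $(\alpha,\alpha|_e)$ extends. For $s\in M_i$ and $t\in M_j$, the pair $(d_s,d_t)$ is induced by
\[
\diag(s,1,t^{-1})\quad(n=3),\qquad \diag(s,1,(t\bar s)^{-1},t^{-1})\quad(n=4).
\]
The second matrix multiplies the form $J$ by $t^{-1}$, and in the Phan case both matrices are unitary. So they normalize $L_e$. Hence the condition is sufficient.

Conversely, suppose that $(a,b)$ extends. By Lemma~\ref{lem:frames} we have $a\in A_i$ and $b\in A_j$. After multiplying by pairs of the two kinds above, we may assume that $a=1$ and $b\in C_j$, and we must show that $b=1$.

In the Curtis-Tits case $b$ normalizes $X_j^+$ and $X_j^-$. This is because, by Lemma~\ref{lem:frames}(2), they are distinguished by which of $X_i^\pm$ they commute with. In both cases $h_t$ and $b(h_t)$ induce the same automorphism of $L_i$, since $a=1$. By Lemma~\ref{lem:frames}(1), $D_j$ acts faithfully on $L_i$, so $b$ centralizes $D_j$. Now $b=1$ by Lemma~\ref{lem:vertex}(1).
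\end{proof}

\begin{remark}
In type $C_2$ with $q$ odd, \cite[Lemma~4.13]{BHS} obtains only a subgroup of index two in $T_i\times T_j$. The reason is that the torus used there is not the full diagonal subgroup of $\GSp_4(q)$. With the full subgroup, no edge needs special treatment.
\end{remark}

\subsection{Systems of frames}\label{sub:systems}

\begin{definition}
The amalgam $\amG(\delta)$ \emph{has a system of frames} if, for each vertex $j$, the set $\delta_{ji}^{-1}(\cF_j)$ is the same for all neighbors $i$ of $j$.
\end{definition}

By Lemma~\ref{lem:frames}, the set $\delta_{ji}^{-1}(\cF_j)$ is determined by the maps $g_{ij}$ and $g_{ji}$, however $G_{ij}$ is identified with a standard pair. So the condition is invariant under isomorphism. In the language of~\cite{BHS}, it says that the amalgam has a weak system of fundamental root groups, resp.\ property~(D).

\begin{proposition}\label{prop:system}
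A non-collapsing amalgam with $3$-spherical diagram has a system of frames.
\end{proposition}

\begin{proof}
In the Phan case with $q=2$, the group $L_j\cong S_3$ has only one subgroup of order $3$ and there is nothing to prove. We exclude this case.

Let $\gamma$ be a non-trivial completion, and let $i$ and $k$ be distinct neighbors of $j$. As $\Gamma$ is $3$-spherical, $\gamma_i(G_i)$ and $\gamma_k(G_k)$ commute, and we may assume that $(i,j)$ is an edge of type $A_2$. We may also choose the identifications so that $\delta_{ij}$ and $\delta_{ji}$ are trivial. With $\delta=\delta_{jk}$, we have to show that $\delta^{-1}(\cF_j)=\cF_j$.

We first locate the kernels. If $\gamma$ were trivial on some vertex group, then by Lemma~\ref{lem:normal} it would be trivial on all edge groups at that vertex, and so everywhere by connectedness. Hence $\ker\gamma_{ij}$ is a proper normal subgroup of the quasisimple group $G_{ij}$, and consists of scalars. As $G_j$ fixes $v_1$, it follows that $\gamma_j$ is injective. By Lemma~\ref{lem:normal}, $\ker\gamma_{jk}$ consists of scalars too.

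\emph{The Curtis-Tits case.} Let $X\in\delta^{-1}(\cF_j)$. By Lemma~\ref{lem:frames}(2) there are $p$-elements $y\in G_k$ and $x\in G_j$ such that, in $G_{jk}$, the element $y$ centralizes $X$ but not $x$. Suppose that $X\notin\cF_j$. Then $G_i$ and $X$ generate $G_{ij}$ by Lemma~\ref{lem:generation}. Since $\gamma_k(y)$ centralizes the images of both, it centralizes $\gamma_j(x)$. Thus $yxy^{-1}=\lambda x$ in $G_{jk}$ for some scalar $\lambda$. But $x$ is unipotent, so $\lambda=1$, a contradiction. Hence $\delta^{-1}(\cF_j)=\cF_j$.

\emph{The Phan case.} By Lemma~\ref{lem:frames}(1), every element of $T_j$ is induced on $G_j$ by an element of $G_i$, and some element of $G_k$ induces an automorphism $s=\delta^{-1}d_t\delta$ with $t\ne1$. The images of $G_i$ and $G_k$ commute and $\gamma_j$ is injective, so $s$ centralizes $T_j$. Therefore $s$ preserves the fixed group $D_j$ of $T_j$, that is, $s\in A_j=T_j\rtimes C_j$. By Lemma~\ref{lem:vertex}(1), $C_j$ acts faithfully on $T_j\cong M_j$, so $s\in T_j$. The fixed group of $s$ is then both $\delta^{-1}(D_j)$ and $D_j$.
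\end{proof}

\subsection{A standard form}\label{sub:standard}

For $\omega=(\omega_e)\in\prod_{e\in E}C_e$, let $\amG_\omega$ be the amalgam with
\[
g_{ij}=\iota_{ij},\qquad g_{ji}=\iota_{ji}\,\omega_e\qquad\text{for each edge }e=(i,j).
\]
The standard frames form a system of frames for $\amG_\omega$.

\begin{proposition}\label{prop:standard}
\leavevmode
\begin{enumerate}
\item Every amalgam with a system of frames is isomorphic to some $\amG_\omega$.
\item $\amG_\omega\cong\amG_{\omega'}$ if and only if there are $u_i\in C$ $(i\in I)$ with
\begin{equation}\label{eq:coboundary}
\omega'_e=\omega_e\cdot(u_iu_j^{-1})|_e\qquad\text{for each edge }e=(i,j).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose the identifications $G_j=L_j$ so that the common frame at each vertex is the standard one. Then all $\delta_{ji}$ lie in $A_j$. For $e=(i,j)$ put $\omega_e=\pi(\delta_{ji})\,\pi(\delta_{ij})|_e^{-1}$. The pair $(\delta_{ij}^{-1},\omega_e\delta_{ji}^{-1})$ extends by Proposition~\ref{prop:extension}. So \eqref{eq:iso}, with all $\phi_i=1$, gives $\amG(\delta)\cong\amG_\omega$.

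(2) Here \eqref{eq:iso} asks that $(\phi_i,\omega'_e\phi_j\omega_e^{-1})$ extend for each $e=(i,j)$. By Proposition~\ref{prop:extension}, this means that every $\phi_i$ lies in $A_i$ and that $\pi(\phi_i)|_e=\omega'_e\pi(\phi_j)\omega_e^{-1}$. Since $C_e$ is abelian and $C$ maps onto each $C_i$, this is \eqref{eq:coboundary}.
\end{proof}

\subsection{Classification}\label{sub:classification}

Call a spanning tree $\Sigma$ of $\Gamma$ \emph{admissible} if $F_e\subseteq F_f$ whenever $e\notin\Sigma$ and $f$ is an edge of the path in $\Sigma$ joining the ends of $e$. A spanning tree maximizing $\sum_{f\in\Sigma}|F_f|$ is admissible, since otherwise we could exchange $f$ for $e$. In the Phan case every spanning tree is admissible.

\begin{theorem}\label{thm:classification}
Let $\Sigma$ be an admissible spanning tree of $\Gamma$. Every amalgam with a system of frames is isomorphic to $\amG_\omega$ for exactly one $\omega$ that is trivial on the edges of $\Sigma$. Thus the isomorphism classes of such amalgams are in bijection with $\prod_{e\notin\Sigma}C_e$. If $\Gamma$ is $3$-spherical, they include all classes of non-collapsing amalgams.
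\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:standard}. Given $\omega$, lift $\omega_f$ to $\tilde\omega_f\in C$ for each $f\in\Sigma$. As $\Sigma$ is a tree, there are $u_i\in C$ with $u_j=\tilde\omega_fu_i$ for each $f=(i,j)\in\Sigma$. The family $\omega'$ given by \eqref{eq:coboundary} is then trivial on $\Sigma$.

Now suppose that $\omega$ and $\omega'$ are both trivial on $\Sigma$ and satisfy \eqref{eq:coboundary}. Then the elements $u_i$ at the two ends of any $f\in\Sigma$ have the same image in $C_f$. Let $e\notin\Sigma$. For each edge $f$ of the path in $\Sigma$ joining its ends, the map $C\to C_e$ factors through $C_f$, by admissibility. So $u_i|_e$ is constant along this path, and $\omega'_e=\omega_e$.

The last claim is Proposition~\ref{prop:system}.
\end{proof}

\begin{remark}
On a cycle of a $3$-spherical diagram, the smallest of the fields $F_f$ is attained at an edge of type $A_2$. Hence the tree constructed in the proof of~\cite[Lemma~4.20]{BHS}, by repeatedly deleting from a cycle an $A_2$-edge with the smallest possible field, is admissible. We thus recover \cite[Theorems~4.24 and~5.21]{BHS}, with the same representatives.

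The properties listed in the statement of that lemma are weaker than admissibility and do not suffice by themselves. For an example, join two vertices by two paths, each consisting of two $A_2$-edges over $\FF_{q^2}$, and by a third path of types $\twA_3,A_2,\twA_3$ with middle edge over $\FF_q$. Deleting an edge from each of the first two paths leaves a tree with the listed properties. It would give the fields $\FF_{q^2},\FF_{q^2}$, whereas the correct ones are $\FF_{q^2},\FF_q$.
\end{remark}

\section{Completions}\label{sec:completions}

It remains to see that no $\amG_\omega$ collapses. We use the following standard property of split Kac-Moody groups; see~\cite{Ti87} and~\cite[Chapters~8 and~9]{Rem02}, together with Steinberg's presentation of the Chevalley groups~\cite[\S6]{St68}.

\begin{theorem}[Tits]\label{thm:Tits}
Let $\Delta$ be a Dynkin diagram with finitely many vertices, not necessarily spherical, and let $H$ be the simply connected split Kac-Moody group of type $\Delta$ over a field $K$. There are monomorphisms $\varphi_v\colon\SL_2(K)\to H$ $(v\in\Delta)$ with the following property. Let $\Theta$ be a spherical induced subdiagram, $H_\Theta$ the simply connected Chevalley group of type $\Theta$ over $K$, and $\rho_v\colon\SL_2(K)\to H_\Theta$ $(v\in\Theta)$ the embeddings belonging to a system of simple roots. Then there is a homomorphism $\psi_\Theta\colon H_\Theta\to H$ with $\psi_\Theta\rho_v=\varphi_v$ for all $v\in\Theta$.
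\end{theorem}

The choice of root vectors does not matter here, since two choices differ by a diagonal automorphism of $H_\Theta$.

\begin{proposition}\label{prop:completion}
Every amalgam $\amG_\omega$ is non-collapsing.
\end{proposition}

\begin{proof}
Let $\Delta$ have the vertices $(i,\alpha)$ with $i\in I$ and $\alpha\in C_i$. For each edge $e=(i,j)$ and each $\alpha\in C_i$, join $(i,\alpha)$ to $(j,\alpha|_e\,\omega_e)$. Use a double bond, with the second vertex long, if $e$ has type $C_2$, and a simple bond otherwise. Apply Theorem~\ref{thm:Tits} with $K$ the largest of the fields $F_i$.

There are no bonds among the vertices over $i$, so the corresponding copies of $\SL_2(K)$ commute, and
\[
\gamma_i(x)=\prod_{\alpha\in C_i}\varphi_{(i,\alpha)}(\alpha(x))
\]
defines a homomorphism $L_i\to H$. It is non-trivial, because $\gamma_i(x)$ acts on $\varphi_{(i,1)}(\SL_2(K))$ as conjugation by $x$. If $i$ and $j$ are not adjacent, then for the same reason the images of $\gamma_i$ and $\gamma_j$ commute. This defines $\gamma_{ij}$ on $L_i\times L_j$.

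Now let $e=(i,j)$ be an edge, and let $\Theta$ be the subdiagram over $\{i,j\}$. It has one component for each $\beta\in C_j$. Given $\beta$, choose $\alpha\in C_i$ with $\alpha|_e\,\omega_e=\beta$.
\begin{itemize}
\item In types $A_2$ and $C_2$ the component consists of $(i,\alpha)$ and $(j,\beta)$. Its Chevalley group is $\SL_3(K)$ or $\Sp_4(K)$, and we define the $\rho_v$ by the formulas for $\iota_{ij}$ and $\iota_{ji}$.
\item In type $\twA_3$ the component is the path $(i,\alpha)$, $(j,\beta)$, $(i,\bar\alpha)$, where $\bar\alpha(x)=\overline{\alpha(x)}$. Its Chevalley group is $\SL_4(K)$. We take for the $\rho_v$ the maps $x\mapsto\diag(x,I_2)$, $\iota_{ji}$ and $x\mapsto\diag(I_2,x^\tau)$. They belong to the simple roots in the matrix positions $(1,2)$, $(2,4)$ and $(4,3)$.
\end{itemize}
In each case $g\mapsto\alpha(g)$ is a homomorphism from $L_e$ to this Chevalley group. As $\alpha$ commutes with $\iota_{ij}$ and $\iota_{ji}$, it sends $g_{ij}(x)$ to the product of the $\rho_{(i,\alpha')}(\alpha'(x))$ over the vertices $(i,\alpha')$ of the component, and it sends $g_{ji}(y)$ to $\rho_{(j,\beta)}(\beta(y))$.

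Taken over all components, these maps give a homomorphism $L_e\to H_\Theta$. Its composite $\gamma_{ij}$ with $\psi_\Theta$ satisfies $\gamma_{ij}g_{ij}=\gamma_i$ and $\gamma_{ij}g_{ji}=\gamma_j$. The subgroup of $H$ generated by all the images is a non-trivial completion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:Phan} and~\ref{main:CT} and Corollary~\ref{main:tree}]
By Propositions~\ref{prop:system}, \ref{prop:standard} and~\ref{prop:completion}, an amalgam with diagram $\Gamma$ is non-collapsing if and only if it has a system of frames. By Theorem~\ref{thm:classification}, the isomorphism classes correspond to $\prod_{e\notin\Sigma}C_e$. This product has $r$ factors, and none if $\Gamma$ is a tree. In the Phan case each factor is $\Aut(\FF_{q^2})$. In the Curtis-Tits case the factor of $e$ is $\Aut(F_e)\times\ZZ/2\ZZ$, where $[F_e:\FF_q]$ is a power of two.
\end{proof}

\begin{thebibliography}{99}

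\bibitem{BS04}
C.~D. Bennett and S.~Shpectorov.
A new proof of a theorem of Phan.
\emph{J. Group Theory}, 7(3):287--310, 2004.

\bibitem{BH13}
R.~J. Blok and C.~G. Hoffman.
1-cohomology of simplicial amalgams of groups.
\emph{J. Algebraic Combin.}, 37(2):381--400, 2013.

\bibitem{BH14}
R.~J. Blok and C.~G. Hoffman.
A classification of Curtis-Tits amalgams.
In \emph{Groups of Exceptional Type, Coxeter Groups and Related Geometries}, pages 1--26. Springer, 2014.

\bibitem{BH15}
R.~J. Blok and C.~G. Hoffman.
Curtis-Tits groups of simply-laced type.
arXiv:1511.06885.

\bibitem{BH16}
R.~J. Blok and C.~G. Hoffman.
Realizations and properties of $3$-spherical Curtis-Tits groups and Phan groups.
arXiv:1611.00982.

\bibitem{BHS}
R.~J. Blok, C.~G. Hoffman, and S.~V. Shpectorov.
Classification of Curtis-Tits and Phan amalgams with $3$-spherical diagram.
\emph{Israel J. Math.}, 230(1):97--140, 2019.
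Our references and comments concern the preprint of November 2016, arXiv:1611.01038.

\bibitem{Cur65}
C.~W. Curtis.
Central extensions of groups of Lie type.
\emph{J. Reine Angew. Math.}, 220:174--185, 1965.

\bibitem{Dun05}
J.~Dunlap.
\emph{Uniqueness of Curtis-Phan-Tits amalgams}.
PhD thesis, Bowling Green State University, 2005.

\bibitem{Gra04}
R.~Gramlich.
Weak Phan systems of type $C_n$.
\emph{J. Algebra}, 280(1):1--19, 2004.

\bibitem{Gra09}
R.~Gramlich.
Developments in finite Phan theory.
\emph{Innov. Incidence Geom.}, 9:123--175, 2009. arXiv:0710.0034.

\bibitem{GHN06}
R.~Gramlich, M.~Horn, and W.~Nickel.
The complete Phan-type theorem for $\Sp(2n,q)$.
\emph{J. Group Theory}, 9(5):603--626, 2006.

\bibitem{Mu99}
B.~M\"uhlherr.
Locally split and locally finite twin buildings of $2$-spherical type.
\emph{J. Reine Angew. Math.}, 511:119--143, 1999.

\bibitem{Pha77}
K.-W. Phan.
On groups generated by three-dimensional special unitary groups. I, II.
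\emph{J. Austral. Math. Soc. Ser. A}, 23:67--77 and 129--146, 1977.

\bibitem{Rem02}
B.~R\'emy.
Groupes de Kac-Moody d\'eploy\'es et presque d\'eploy\'es.
\emph{Ast\'erisque}, 277, 2002.

\bibitem{St68}
R.~Steinberg.
\emph{Lectures on Chevalley groups}.
Yale University, 1968.

\bibitem{Ti74}
J.~Tits.
\emph{Buildings of spherical type and finite BN-pairs}.
Lecture Notes in Mathematics 386. Springer, 1974.

\bibitem{Ti87}
J.~Tits.
Uniqueness and presentation of Kac-Moody groups over fields.
\emph{J. Algebra}, 105(2):542--573, 1987.

\bibitem{Ti92}
J.~Tits.
Twin buildings and groups of Kac-Moody type.
In \emph{Groups, combinatorics \& geometry (Durham, 1990)}, pages 249--286. Cambridge Univ. Press, 1992.

\bibitem{Wil09}
R.~A. Wilson.
\emph{The finite simple groups}.
Graduate Texts in Mathematics 251. Springer, 2009.

\end{thebibliography}
\end{document}
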